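# Orders of unstable homotopy groups of spheres from Whitehead products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer has bounded the orders of the 2-primary groups $\pi_{n+s}(S^n)$, $s\le 50$, by a machine computation of unstable Adams differentials. We give a short proof by hand of part of this theorem: all of it for $n\ge 31$, and a band of stems for each $13\le n\le 30$. We do not reprove the whole theorem. In our range the orders are determined exactly, which settles 38 entries that Baer gives only as intervals. The proof counts orders in the EHP sequence using published orders of Whitehead products, a few of which we have to correct.

## 1. Introduction

Toda computed the groups $\pi_{n+s}(S^n)$ for $s\le19$ [To], and his methods have since been carried to the 32-stem [MM]. Baer's theorem [Ba, Theorem 1.1] consists of four tables of upper and lower bounds for their 2-primary orders, for $s\le 50$. Its proof computes the homology of the lambda algebra through total degree 76 and then propagates unstable Adams differentials by machine.

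For large $n$ much less is needed. The orders for neighbouring spheres are related by the orders of kernels of the EHP map $\mathrm P$. In the range below, these depend only on the stem and on $n \bmod 8$, with nine exceptions.

Everything is localized at 2. Write $\pi_s$ for the stable $s$-stem, and put
$$e(n,s)=\log_2|\pi_{n+s}(S^n)|,\qquad o(s)=\log_2|\pi_s|.$$
For $s\le n-2$ we have $e(n,s)=o(s)$. Let $R$ be the set of pairs $(n,s)$ with $n-1\le s\le 50$ that satisfy at least one of
$$n\ge31,\qquad n\ge 25\text{ and }s\le n+16,\qquad n\ge13\text{ and }s\le n+12.$$
Let
$$\mathcal E=\{(13,3),(29,3),(27,6),(15,7),(31,7),(26,8),(25,9),(25,14),(27,14)\},$$
and let $c(n,s)$ count the pairs $(m,j)\in\mathcal E$ with $m\ge n$ and $m+j\in\{s,s+1\}$.

**Theorem 1.1.** *For $(n,s)\in R$,*
$$e(n,s)=o(s)+D(n\bmod 8,\ s-n)-c(n,s),$$
*where $D$ is given in Table 3. Every entry of Baer's tables indexed by $R$ has this number as its upper bound. In particular, Baer's theorem holds on $R$.*

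### 1.1. The EHP sequence

Section 2 reduces the theorem to the kernels of $\mathrm P$ and lists the results we quote. The main ones are the stable stems, which Baer also assumes, and the orders of the Whitehead products $[\iota_n,\alpha]$ for named generators $\alpha$ [GM, Mu]. The latter are a substantial input, obtained by classical methods. No result or data from [Ba] enters the proof of the formula.

### 1.2. Whitehead kernels

The orders of $\mathrm P$ on generators do not determine its kernel, since a sum of generators may map to zero. Section 3 decides these sums with one lemma. It also proves that certain products recorded as nonzero in [Mu] vanish. As printed, those entries would contradict Baer's theorem.

### 1.3. Results

Theorem 1.1 falls short of Baer's theorem. It covers 506 of the 1274 entries of the tables that lie outside the stable range, including the whole last table. **The other 768 entries are not proved here.** Section 4 completes the count and explains where the method stops.

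### 1.4. Relation to prior work

The closest earlier work is Mahowald's memoir [Ma1], which describes metastable homotopy through stunted projective spaces, together with [GM, Mu]. The shape of our formula, a stable term plus a periodic term with a few exceptions, goes back to [Ma1]. Lemma 2.3 is in the style of [To, Chapter 11].

The vanishing in Proposition 3.1 is what the image-of-$J$ pattern of [Ma2] predicts; compare also [BJM]. The lambda algebra calculation in Proposition 3.2 is a small piece of the Curtis table [Ta]. We claim no priority for either.

Mor [Mo] announces a computation with Vos of the orders for odd spheres through stem 44. A metastable computation by Baer, Balderrama, Belmont and Isaksen is announced in [Ba]. We use neither.

## 2. The metastable EHP sequence

For $j\le 2n-1$, identify $\pi_{2n+1+j}(S^{2n+1})$ with $\pi_j$. Put
$$K(n,j)=\ker\big(\mathrm P:\pi_j\to\pi_{2n-1+j}(S^n)\big),\qquad w(n,j)=\log_2[\pi_j:K(n,j)].$$
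For $j\le n-2$ we have $\mathrm P(\alpha)=\pm[\iota_n,\alpha]=\pm[\iota_n,\iota_n]\circ\alpha$.

**Proposition 2.1.** *Let $n\ge13$. If $n$ is odd, then*
$$e(n,n-1)=o(n-1)+1,\qquad e(n,n)=o(n)+w(n,1).$$
*If $n$ is even, then $e(n,n-1)=\infty$ and $e(n,n)=o(n)+1+w(n,1)$. For $1\le k\le 2n-2$,*
$$e(n,n+k)=e(n+1,n+k)+w(n,k+1)+w(n,k)-o(k).\tag{2.1}$$

*Proof.* Use the exact sequence
$$\pi_{k+1}\xrightarrow{\mathrm P}\pi_{2n+k}(S^n)\xrightarrow{\mathrm E}\pi_{2n+k+1}(S^{n+1})\xrightarrow{\mathrm H}\pi_k\xrightarrow{\mathrm P}\pi_{2n+k-1}(S^n).$$
For $k\ge1$ the groups are finite, and counting gives (2.1).

The class $[\iota_n,\iota_n]$ has infinite order for even $n$ and order 2 for odd $n$ [Ad]. This settles $k=-1$, and also $k=0$ for even $n$.

For $k=0$ and odd $n$, the image of $\mathrm H$ is generated by $\mathrm H[\iota_{n+1},\iota_{n+1}]=\pm2$. Hence $\pi_{2n+1}(S^{n+1})$ is the direct sum of $\operatorname{im}\mathrm E$ and the subgroup generated by $[\iota_{n+1},\iota_{n+1}]$. That subgroup is the kernel of stabilization, so $\operatorname{im}\mathrm E\cong\pi_n$. ∎

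### 2.1. Stunted projective spaces

Let $\mathbb P_m^n$ be the suspension spectrum of $\mathbb{RP}^n/\mathbb{RP}^{m-1}$, and let $\mathbb P_m=\mathbb P_m^\infty$. We read attaching maps from $Sq^ax^b=\binom bax^{a+b}$. For $\alpha\in\pi_j$, write $\alpha[n]\in\pi_{n+j}\mathbb P_n$ for its image on the bottom cell.

Let $M=S^0\cup_2e^1$, with inclusion $i$ and pinch map $q$, so that $2\cdot\mathrm{id}_M=i\eta q$. Choose $\tilde\eta\in\pi_2M\cong\mathbb Z/4$ with $q\tilde\eta=\eta$, and $\bar\eta:\Sigma M\to S^0$ with $\bar\eta i=\eta$.

**Proposition 2.2** ([To, Theorem 11.7], [Ku]). *There are homomorphisms $J_n:\pi_d\to\pi_d\mathbb P_n$, compatible with the collapse maps $\mathbb P_{n-1}\to\mathbb P_n$. For $d\le2n-2$ they fit into exact sequences*
$$\pi_{n+d}(S^n)\xrightarrow{\mathrm E^\infty}\pi_d\xrightarrow{J_n}\pi_d\mathbb P_n\xrightarrow{\partial}\pi_{n+d-1}(S^n),$$
*and $\partial(\alpha[n])=\pm\mathrm P(\alpha)$.*

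Thus for $j\le n-2$, we have $\alpha\in K(n,j)$ exactly when $\alpha[n]$ is in the image of $J_n$.

**Lemma 2.3.** *Let $1\le j\le n-4$ and $\alpha\in K(n,j)$.*

1. *If $\gamma\in\pi_l$ and $j+l\le n-2$, then $\alpha\gamma\in K(n,j+l)$.*
2. *If $4\mid n$, then $2\alpha=0$ and $\tilde\eta\alpha=0$, so $\eta\alpha=0$. If $8\mid n$, then also $\nu\alpha=0$.*
3. *The product $\eta\alpha$ lies in*
$$\begin{cases}K(n-1,j+1)&n\text{ even},\\ K(n-1,j+1)\cap2\pi_{j+1}&n\equiv1\pmod4,\\ K(n-1,j+1)+2\pi_{j+1}&n\equiv3\pmod 4.\end{cases}$$

*Proof.* Part (1) follows from $\mathrm P(\alpha)=\pm[\iota_n,\iota_n]\circ\alpha$. For the rest, write $\alpha[n]=J_n\beta$.

(2) The class $\alpha[n]$ lifts to $J_{n-4}\beta$. So the attaching map of the $n$-cell to
$$\mathbb P_{n-4}^{n-1}\simeq S^{n-4}\vee\Sigma^{n-3}M\vee S^{n-1}$$
annihilates $\alpha$. Its components are $(a\nu,\pm\tilde\eta,2)$, with $a$ odd when $8\mid n$.

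(3) The class $x=J_{n-1}\beta$ maps to $\alpha[n]$. It therefore comes from some $x'\in\pi_{n+j}\mathbb P_{n-1}^n$ that projects to $\alpha$ on the top cell. We compute $2x=J_{n-1}(2\beta)$.

If $n$ is even, then $\mathbb P_{n-1}^n=\Sigma^{n-1}M$, so $2x=(\eta\alpha)[n-1]$.

If $n$ is odd, then $\mathbb P_{n-1}^n\simeq S^{n-1}\vee S^n$ and $x'=(\gamma,\alpha)$ for some $\gamma$. For $n\equiv3\pmod 4$, the next cell is attached by $(\eta,2)$, so $2x=(2\gamma+\eta\alpha)[n-1]$.

For $n\equiv1\pmod4$, the next cell is attached by $(0,2)$, so $2x=(2\gamma)[n-1]$. The two spheres are attached to the $(n-2)$-cell by $2$ and $\eta$. Since $x$ lifts to $\mathbb P_{n-2}$, we get $2\gamma=\eta\alpha$. ∎

### 2.2. The quoted input

**Data 2.4** (Stable stems). The values of $o(s)$ are as follows [IWX].

| $s$ | $o(s)$ |
|---|---|
| 1–10 | 1, 1, 3, 0, 0, 1, 4, 2, 3, 1 |
| 11–20 | 3, 0, 0, 2, 6, 2, 4, 4, 4, 3 |
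| 21–30 | 2, 2, 8, 2, 2, 2, 3, 1, 0, 1 |
| 31–40 | 8, 4, 5, 5, 5, 1, 2, 3, 9, 7 |
| 41–50 | 5, 5, 3, 3, 7, 4, 10, 6, 2, 3 |

We use the following standard structure ([To, Chapter 14], [Mi]; see [Mu, Section 2] for the brackets). The stems $1,2,3,6,7,10,11,20$ are cyclic on $\eta,\eta^2,\nu,\nu^2,\sigma,\eta\mu,\zeta,\bar\kappa$. The other nonzero stems up to 20 have these independent generators.

| Stem | 8 | 9 | 14 | 15 | 16 | 17 | 18 | 19 |
|---|---|---|---|---|---|---|---|---|
| Generators | $\varepsilon,\bar\nu$ | $\eta\varepsilon,\nu^3,\mu$ | $\sigma^2,\kappa$ | $\rho,\eta\kappa$ | $\eta^*,\eta\rho$ | $\eta\eta^*,\eta^2\rho,\nu\kappa,\bar\mu$ | $\nu^*,\eta\bar\mu$ | $\bar\zeta,\bar\sigma$ |

Here $\rho$ has order 32, $\nu^*$ and $\bar\zeta$ have order 8, and the rest have order 2. The relations we need are
$$\eta\sigma=\varepsilon+\bar\nu,\quad \eta\bar\nu=\nu^3,\quad\sigma\mu=\eta\rho,\quad\eta^2\eta^*=4\nu^*,\quad\eta^2\bar\mu=4\bar\zeta,\quad\nu\bar\sigma\ne0,$$
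$$\eta\sigma^2=\nu\sigma=\eta^2\kappa=\eta^3\rho=\eta\nu^*=0,\qquad \eta^2\pi_8=\nu\pi_8=\sigma\pi_8=\nu\pi_{11}=2\pi_{22}=0,$$
$$\mu\in\langle\eta,2,8\sigma\rangle,\qquad\langle\eta,2,\nu^2\rangle=\langle\eta,\nu^2,2\rangle=\{\varepsilon,\bar\nu\},$$
$$\nu\kappa\in\langle2,\eta,\eta\kappa\rangle,\qquad\bar\zeta\in\langle2,\eta,\eta^2\rho\rangle.$$
The last two brackets and $\pi_5=0$ give
$$\tilde\eta\,\eta\kappa=i\nu\kappa\ne0,\qquad\tilde\eta\,\eta^2\rho=i\bar\zeta\neq0,\qquad\tilde\eta\nu=0.\tag{2.2}$$
The class $\bar\nu$ has Adams filtration 2. The class $h_0h_2h_5$ detects an element of $\pi_{34}$ [IWX].

**Data 2.5** (Classical groups).

1. $\pi_{n+6}\mathbb P_n=0$ for $n\equiv4\pmod 8$ [HM].
2. $\pi_{29}(S^{11})$ has exponent 8, and every element of $\pi_{19}$ desuspends to $S^{11}$ [To, Chapter 12].
3. $\mathbb P_{n+8}^{n+15}\simeq\Sigma^8\mathbb P_n^{n+7}$, by James periodicity [Ja].

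**Data 2.6** (Whitehead products; [GM], [Mu, Theorem 1]). Let $\alpha\in\pi_j$, with $13\le n\le50$ and $n\ge j+2$. For $\alpha=\sigma^2,\eta^*,\eta\eta^*$, assume also $25\le n\le51-j$. The order of $\mathrm P(\alpha)$ on $S^n$ is given by Table 1, except that $\mathrm P(\alpha)=0$ for:

- $\nu$ with $n=13,29$;
- $\nu^2$ with $n=27$;
- $\sigma$ with $n=15,31,47$;
- $\eta^2\sigma$ and $\nu^3$ with $n=25$;
- $\sigma^2$ with $n=25,27$.

In addition, $\mathrm P(\nu^*)$ has order $1,8,2$ for $n=31,32,33$ respectively, and $\mathrm P(\bar\sigma)=\mathrm P(\bar\kappa)=0$ for $n=31$.

We quote nothing for the three dashes, nor for $\eta\sigma$ and $\bar\nu$ when $n=26$. In those places [Mu] prints order 2, and we prove below that the products we need vanish.

**Table 1.** Orders of Whitehead products.

| $\alpha$ \ $n\bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
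| $\eta,\ \mu,\ \bar\mu,\ \eta^*$ | 2 | 2 | 2 | 1 | 2 | 2 | 2 | 1 |
| $\eta^2,\ \eta\mu,\ \eta\bar\mu,\ \eta\eta^*$ | 2 | 2 | 1 | 1 | 2 | 2 | 1 | 1 |
| $\nu$ | 8 | 2 | 4 | 2 | 8 | 2 | 4 | 1 |
| $\nu^2$ | 2 | 2 | 2 | 2 | 1 | 1 | 2 | 1 |
| $\sigma$ | 16 | 2 | 16 | 2 | 16 | 2 | 16 | 2 |
| $\eta\sigma$ | 2 | 2 | 2 | 1 | 2 | 2 | 1 | 1 |
| $\varepsilon$ | 2 | 2 | 1 | 1 | 2 | 2 | 2 | 1 |
| $\bar\nu$ | 2 | 2 | 2 | 1 | 2 | 2 | 2 | 1 |
| $\eta^2\sigma$ | 2 | 2 | 1 | 1 | 2 | 1 | 1 | 1 |
| $\eta\varepsilon$ | 2 | 1 | 1 | 1 | 2 | 1 | 1 | 1 |
| $\nu^3$ | 2 | 2 | 1 | 1 | 1 | 1 | 1 | 1 |
| $\zeta,\ \bar\zeta$ | 8 | 1 | 4 | 1 | 8 | 1 | 4 | 1 |
| $\sigma^2,\ \kappa$ | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 1 |
| $\eta\kappa$ | 2 | 1 | 1 | 1 | 2 | 2 | 1 | 1 |
| $\rho$ | 32 | 2 | 32 | – | 32 | 2 | 32 | 1 |
| $\eta\rho$ | 2 | 2 | – | 1 | 2 | 2 | 1 | 1 |
| $\eta^2\rho$ | 2 | – | 1 | 1 | 2 | 1 | 1 | 1 |
| $\nu\kappa$ | 2 | 1 | 2 | 2 | 2 | 1 | 1 | 1 |

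## 3. The computation of Whitehead kernels

### 3.1. The class $\rho$

**Proposition 3.1.** *Let $n\equiv3\pmod8$ and $n\ge27$. Then*
$$\rho\in K(n,15),\qquad\eta\rho\in K(n-1,16),\qquad\eta^2\rho\in K(n-2,17).$$

*Proof.* Since $2\pi_{16}=0$, Lemma 2.3(3) derives the last two claims from the first. By periodicity, it suffices to show that $\rho$ is null on the bottom cell of $X=\mathbb P_{11}^{18}$. We identify $\mathbb P_{11}^{12}$ with $\Sigma^{11}M$.

*Step 1: a lift of $\nu^2$.* The two lifts of $\nu^2$ to $\pi_7M$ differ by $i\sigma$. This difference is detected by the only nonzero class of Adams filtration at most 1 in that stem. Let $y$ be the lift of filtration at least 2. Then $2y=i\eta\nu^2=0$. Also $\bar\eta y\in\langle\eta,2,\nu^2\rangle$ has filtration at least 3, so $\bar\eta y=\varepsilon$.

*Step 2: $y$ is null in $X$.* Since $\pi_{18}\mathbb P_{12}=0$, the group $\pi_{18}\mathbb P_{11}$ is $\{0,\sigma[11]\}$. The relation $Sq^8x^{11}=Sq^4x^{15}$ holds in $\mathbb P_{11}$. It fails in the cone on $\sigma[11]$, as restriction to $S^{11}\cup_\sigma e^{19}$ shows. Hence $\sigma[11]$ has filtration 1, and $y$ is null in $\mathbb P_{11}$.

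Since $\pi_{19}\mathbb P_{19}=\mathbb Z/2$, the image of $y$ in $X$ is either zero or the attaching map of the 19-cell. That attaching map is nonzero in $\mathbb P_{13}^{18}$, because $Sq^4x^{15}=x^{19}$. But $y$ maps to zero there, so $y$ is null in $X$.

*Step 3: a bracket.* Take $z\in\langle y,2,8\sigma\rangle\subset\pi_{15}M$. By Step 2, its image in $X$ lies in $\pi_{19}(X)\circ8\sigma$. There are injections
$$\pi_{19}X\hookrightarrow\pi_{19}\mathbb P_{11}\hookrightarrow\pi_{29}(S^{11}).$$
The first holds because $\pi_{20}\mathbb P_{19}=0$, and the second by Proposition 2.2 and Data 2.5(2). So $8\pi_{19}X=0$, and $z$ is null in $X$.

*Step 4: identifying $z$.* We have $\langle\nu^2,2,8\sigma\rangle\subset\langle\nu^2,8,2\sigma\rangle$. The latter bracket has no indeterminacy and contains $\nu\langle\nu,8,2\sigma\rangle\subset\nu\pi_{11}=0$. Thus $qz=0$, and $z=i\alpha$ for some $\alpha\in\pi_{15}$.

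It also follows that $\langle\nu^3,2,8\sigma\rangle=0$, again without indeterminacy. Since $\eta\bar\nu=\nu^3$ and $\eta$ acts injectively on $\pi_{16}$, we get $\langle\bar\nu,2,8\sigma\rangle=0$. Therefore
$$\eta\alpha=\bar\eta z\in\langle\varepsilon,2,8\sigma\rangle=\langle\eta\sigma,2,8\sigma\rangle=\{\sigma\mu\}=\{\eta\rho\}.$$
So $\alpha\equiv\rho$ modulo $2\rho$ and $\eta\kappa$. Both $2$ and $\eta$ are null on the bottom cell of $X$. By Step 3, so is $\rho$. ∎

### 3.2. The 26-sphere

**Proposition 3.2.** $K(26,8)=\pi_8$.

*Proof.* We find two distinct nonzero elements of the kernel.

*Step 1: a nonzero $\delta$ with $\delta[26]=0$.* The complex $\mathbb P_{26}^{28}$ is the cone on $(\eta,2):S^{27}\to S^{26}\vee S^{27}$. So $\nu^2$ lifts to some $u\in\pi_{34}\mathbb P_{26}^{28}$. Since $\pi_{34}\mathbb P_{28}=0$, we may alter $u$ by a class from the wedge so that it is null in $\mathbb P_{26}$.

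The class $2u$ comes from an element of
$$\langle\eta,\nu^2,2\rangle\times\langle2,\nu^2,2\rangle=\{\varepsilon,\bar\nu\}\times2\pi_7.$$
The classes $(0,2\sigma)$ and $(\eta\sigma,0)$ agree in the cone. Hence $\delta[26]=0$ for some $\delta\in\{\varepsilon,\bar\nu\}$.

*Step 2: a stable class that does not desuspend to $S^{26}$.* Let $\beta\in\pi_{34}$ be detected by $h_0h_2h_5$. Let $\Lambda(n)$ be the subcomplex of the lambda algebra spanned by admissible monomials with first index less than $n$. Its homology is the unstable Adams $E_2$-page of $S^n$, compatibly with stabilization [BC]. The differential is
$$d\lambda_m=\sum_{t\ge1}\binom{m-t}{t}\lambda_{m-t}\lambda_{t-1}.$$
It suffices to show that, in stem 34, $H\Lambda(26)$ vanishes in filtrations at most 2 and its stable image does not contain $h_0h_2h_5$.

Filtrations 0 and 1 are empty. In filtration 2, filter by the first index $m$, with quotients $\lambda_m\Lambda(2m+1)$. The only class on the first page of this spectral sequence in our bidegree is $\lambda_{19}\lambda_{15}$. Its differential is $\lambda_{15}(\lambda_3\lambda_{15})$, which is nonzero in the spectral sequence because $h_2h_4\ne0$. So filtration 2 vanishes.

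For filtration 3, work modulo $\Lambda(26)$. There $\lambda_{26},\lambda_{27},\lambda_{31}$ are cycles, and
$$\begin{aligned}
d\lambda_{28}&=\lambda_{27}\lambda_0+\lambda_{26}\lambda_1, & d\lambda_{29}&=\lambda_{27}\lambda_1,\\
d\lambda_{30}&=\lambda_{29}\lambda_0+\lambda_{27}\lambda_2, & d\lambda_{32}&=\lambda_{31}\lambda_0+\lambda_{30}\lambda_1+\lambda_{28}\lambda_3,\\
d\lambda_{33}&=\lambda_{31}\lambda_1+\lambda_{29}\lambda_3, & d\lambda_{35}&=\lambda_{31}\lambda_3+\lambda_{27}\lambda_7,
\end{aligned}$$
$$d\lambda_{34}=\lambda_{33}\lambda_0+\lambda_{31}\lambda_2+\lambda_{30}\lambda_3+\lambda_{29}\lambda_4+\lambda_{26}\lambda_7.$$
The omitted terms begin with $\lambda_a$ for $13\le a\le25$. Their right multiples in stem 34 stay in $\Lambda(26)$, since $34-a\le2a$.

Using $d\lambda_8=\lambda_7\lambda_0+\lambda_0\lambda_7$, we find
$$d(\lambda_{35}\lambda_0+\lambda_{28}\lambda_7+\lambda_{27}\lambda_8)=\lambda_{31}\lambda_3\lambda_0+\lambda_{26}\lambda_1\lambda_7.$$
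The first term represents $h_0h_2h_5$, so we must show that the second is not a boundary. Suppose it is the boundary of $\sum_{m=26}^{35}b_m\lambda_m\lambda_{35-m}$. After adding $d\lambda_{36}$ if necessary, $b_{35}=0$. Compare terms by first index:

- Index 28 gives $b_{32}\lambda_3^2=0$, so $b_{32}=0$.
- Index 31 gives $b_{34}\lambda_2\lambda_1+b_{33}\lambda_1\lambda_2+b_{31}(\lambda_3\lambda_0+\lambda_2\lambda_1)=0$, so these three coefficients vanish.
- Indices 30 and 29 give $b_{30}=b_{29}=0$, since $d\lambda_5$ and $d\lambda_6$ are nonzero.
- Index 27 gives $b_{28}\lambda_0\lambda_7=b_{27}\,d\lambda_8$. As $h_0h_3\ne0$, both coefficients vanish.

Index 26 now gives $\lambda_1\lambda_7=b_{26}\,d\lambda_9$, contradicting $h_1h_3\ne0$.

*Step 3.* By Step 2 and Proposition 2.2, $J_{26}\beta\ne0$. Since $\pi_{34}\mathbb P_{28}=0$, we have $\pi_{34}\mathbb P_{27}=\{0,\sigma[27]\}$. Data 2.6 gives $\sigma\notin K(27,7)$, so $J_{27}\beta=0$. Hence $J_{26}\beta=\alpha[26]\ne0$ for some $\alpha\in K(26,8)$. The elements $\alpha$ and $\delta$ generate $\pi_8$. ∎

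### 3.3. Sums of generators

**Proposition 3.3.** *Let $j\ge1$ and $(n,n+j-1)\in R$. Then $w(n,j)$ is the entry of Table 2, lowered by one if $(n,j)\in\mathcal E$.*

**Table 2.** Generic values of $w(n,j)$. The rows $j=4,5,12,13$ are zero. Blank entries are not needed.

| $j$ \ $n\bmod8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 1 | 1 | 0 | 1 | 1 | 1 | 0 |
| 2, 10 | 1 | 1 | 0 | 0 | 1 | 1 | 0 | 0 |
| 3 | 3 | 1 | 2 | 1 | 3 | 1 | 2 | 0 |
| 6 | 1 | 1 | 1 | 1 | 0 | 0 | 1 | 0 |
| 7 | 4 | 1 | 4 | 1 | 4 | 1 | 4 | 1 |
| 8, 16 | 2 | 2 | 1 | 0 | 2 | 2 | 1 | 0 |
| 9 | 3 | 2 | 1 | 0 | 2 | 1 | 1 | 0 |
| 11 | 3 | 0 | 2 | 0 | 3 | 0 | 2 | 0 |
| 14 | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 0 |
| 15 | 6 | 1 | 5 | 0 | 6 | 2 | 5 | 0 |
| 17 | 4 | 2 | 2 | 1 | 4 | 2 | 1 | 0 |
| 18 | 4 | 2 | | | | | | 0 |
| 19 | 4 | | | | | | | 0 |
| 20 | | | | | | | | 0 |

*Proof.* Complete Data 2.6 by Propositions 3.1 and 3.2. It then determines the kernel of $\mathrm P$ on $\pi_8$ and on $\eta\pi_8$, since all their nonzero elements are listed. It also determines the kernel on any subgroup for which all generators but at most one map to zero. This settles stem 8 and the cyclic stems. We treat the other stems by the residue of $n$.

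*Case $n\equiv0\pmod4$.* Lemma 2.3(2) and (2.2) give $K(n,9)\subset\eta\pi_8$. For $j=14,\dots,18$ they confine $K(n,j)$ to the cyclic subgroups generated by
$$\sigma^2,\qquad16\rho,\qquad0,\qquad\nu\kappa,\qquad4\nu^*,$$
respectively. Stem 19 occurs only for $n=32$. There the conditions $2\alpha=\nu\alpha=0$ confine the kernel to the multiples of $4\bar\zeta$. Data 2.6 decides each case.

*Case $n\equiv1\pmod4$.* The condition $\eta\alpha\in2\pi_{j+1}$ of Lemma 2.3(3) gives $K(n,9)\subset\eta\pi_8$. For $j=14,\dots,17$ it confines $K(n,j)$ to the subgroups generated by
$$\{\sigma^2\},\qquad\{2\rho,\eta\kappa\},\qquad\{0\},\qquad\{\eta\eta^*,\eta^2\rho,\nu\kappa\}.$$
The classes $2\rho$, $\eta^2\rho$ and $\nu\kappa$ map to zero, so each case is decided.

Stem 18 occurs only for $n=33$. There $\eta\alpha\in K(32,19)=0$ forces $\alpha$ to be a multiple of $\nu^*$, and Data 2.6 applies.

*Case $n\equiv2,3\pmod4$.* At most one generator has nonzero image, except in two situations.

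In stem 14, for $n\not\equiv7\pmod 8$, we must exclude $\sigma^2+\kappa$ from the kernel. For $n\equiv2,3\pmod8$, its presence would give $\nu\kappa\in K(n,17)$ by Lemma 2.3(1). For $n\equiv6\pmod 8$, it would give $\eta\kappa\in K(n-1,15)$ by Lemma 2.3(3). Both contradict Table 1.

In stem 17, for $n\equiv2\pmod8$, we must exclude $\bar\mu+\nu\kappa$. Its presence would give $\eta\bar\mu\in K(n-1,18)$ by Lemma 2.3(3), again contradicting Table 1. ∎

## 4. Results

### 4.1. Orders of the 2-primary unstable homotopy groups

**Table 3.** The function $D(r,k)$.

| $k$ \ $r$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| −1 | ∞ | 1 | ∞ | 1 | ∞ | 1 | ∞ | 1 |
| 0 | 2 | 1 | 2 | 0 | 2 | 1 | 2 | 0 |
| 1 | 2 | 3 | 0 | 1 | 2 | 3 | 0 | 1 |
| 2 | 6 | 1 | 2 | 2 | 6 | 1 | 2 | 1 |
| 3 | 1 | 0 | 1 | 4 | 1 | 0 | 0 | 3 |
| 4 | 0 | 1 | 4 | 1 | 0 | 0 | 3 | 1 |
| 5 | 2 | 5 | 2 | 1 | 0 | 3 | 2 | 0 |
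| 6 | 9 | 3 | 5 | 1 | 6 | 2 | 4 | 2 |
| 7 | 5 | 4 | 2 | 3 | 4 | 3 | 3 | 6 |
| 8 | 7 | 4 | 3 | 2 | 5 | 4 | 6 | 3 |
| 9 | 5 | 3 | 0 | 2 | 4 | 5 | 1 | 4 |
| 10 | 6 | 0 | 3 | 3 | 8 | 1 | 5 | 4 |
| 11 | 0 | 0 | 2 | 5 | 1 | 2 | 3 | 3 |
| 12 | 0 | 2 | 5 | 1 | 2 | 3 | 3 | 0 |
| 13 | 4 | 7 | 3 | 4 | 5 | 5 | 2 | 0 |
| 14 | 13 | 4 | 9 | 5 | 11 | 4 | 5 | 2 |
| 15 | 6 | 6 | 5 | 5 | 6 | 3 | 2 | 7 |
| 16 | 10 | 7 | 6 | 5 | 7 | 4 | 7 | 4 |
| 17 | 11 | 6 | | | | | | 6 |
| 18 | 10 | | | | | | | 7 |
| 19 | | | | | | | | 6 |

*Proof of Theorem 1.1.* Write $W(r,j)$ for the entries of Table 2. The rows $k=-1,0$ of Table 3 come from Proposition 2.1. Each later row is obtained from the preceding one by
$$D(r,k)=D(r+1,k-1)+W(r,k+1)+W(r,k)-o(k),$$
with $r$ read modulo 8.

If $(n,s)\in R$ and $s>n$, then $(n+1,s)\in R$. So we may iterate (2.1), using Proposition 3.3 at each step. A pair $(m,j)\in\mathcal E$ enters the resulting sum exactly when $m\ge n$ and $j\in\{s-m,s-m+1\}$, and it then lowers the sum by one. This proves the formula. The last assertion follows by comparing its values with the printed tables of [Ba]. ∎

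**Example 4.1.** We get $e(36,50)=3+11=14$, where Baer gives the interval from 12 to 14.

We also get $e(26,33)=5+2-2=5$ and $e(35,49)=2+5=7$, both exact entries in [Ba]. The orders printed in [Mu] would give 6 and 8. Propositions 3.2 and 3.1 resolve these conflicts in favour of Baer's values.

### 4.2. Uncertainties

Nothing is proved here about unstable entries outside $R$. The first obstacles are $[\iota_n,\sigma^2]$ for $n=23,24$ and $[\iota_n,\nu^*]$ for $n=28,29$, whose orders [Mu] leaves open. Beyond the metastable range the source of $\mathrm P$ is itself unstable, and our argument offers no substitute for Baer's computation.

The entries of Data 2.6 are quoted rather than reproved, from tables that we have found to need correction elsewhere. The agreement of all 506 resulting values with Baer's independent upper bounds is a check on them.

## References

[Ad] J. F. Adams, On the non-existence of elements of Hopf invariant one, *Ann. of Math.* 72 (1960).

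[Ba] J. F. Baer, Automated proofs of unstable Adams differentials, arXiv:2609.23984.

[BJM] M. G. Barratt, J. D. S. Jones and M. E. Mahowald, The Kervaire invariant and the Hopf invariant, in *Lecture Notes in Math.* 1286 (1987).

[BC] A. K. Bousfield and E. B. Curtis, A spectral sequence for the homotopy of nice spaces, *Trans. Amer. Math. Soc.* 151 (1970).

[GM] M. Golasiński and J. Mukai, Gottlieb groups of spheres, *Topology* 47 (2008).

[HM] C. S. Hoo and M. E. Mahowald, Some homotopy groups of Stiefel manifolds, *Bull. Amer. Math. Soc.* 71 (1965).

[IWX] D. C. Isaksen, G. Wang and Z. Xu, Stable homotopy groups of spheres: from dimension 0 to 90, *Publ. Math. IHÉS* 137 (2023).

[Ja] I. M. James, *The Topology of Stiefel Manifolds*, Cambridge University Press, 1976.

[Ku] N. J. Kuhn, The geometry of the James–Hopf maps, *Pacific J. Math.* 102 (1982).

[Ma1] M. Mahowald, The metastable homotopy of $S^n$, *Mem. Amer. Math. Soc.* 72 (1967).

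[Ma2] M. Mahowald, The image of $J$ in the EHP sequence, *Ann. of Math.* 116 (1982).

[Mi] M. Mimura, On the generalized Hopf homomorphism and the higher composition, Part II, *J. Math. Kyoto Univ.* 4 (1965).

[MM] T. Miyauchi and J. Mukai, Determination of the 2-primary components of the 32-stem homotopy groups of $S^n$, *Bol. Soc. Mat. Mex.* 23 (2017).

[Mo] I. Mor, On the synthetic suspension triad, arXiv:2612.37580.

[Mu] J. Mukai, Determination of the order of the $P$-image by Toda brackets, *Geom. Topol. Monogr.* 13 (2008), 355–383.

[Ta] M. C. Tangora, Computing the homology of the lambda algebra, *Mem. Amer. Math. Soc.* 337 (1985).

[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, 1962.
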